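\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\s}{\mathfrak s}
\newcommand{\fj}{\mathfrak j}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\ba}{{\bm\alpha}}
\newcommand{\bb}{{\bm\beta}}
\newcommand{\ep}{\varepsilon}
\newcommand{\up}{\upsilon}
\newcommand{\HFR}{\mathit{HFR}}
\newcommand{\CFR}{\mathit{CFR}}
\newcommand{\HFRh}{\widehat{\mathit{HFR}}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Pic}{Pic}

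\title{Real Heegaard Floer homology without a fixed basepoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct the minus, infinity and plus versions of real Heegaard Floer homology for every non-trivial orientation-preserving involution of a closed oriented three-manifold, including the free ones. The invariants do not depend on a basepoint. When there are fixed points, they recover the pointed invariants of Guth and Manolescu, and give a formula for the effect of moving the basepoint to another component of the fixed set. It follows that the pointed invariants of a rational homology sphere are independent of the basepoint. This fails in general: there are two-component links for which the dimension of the hat version depends on the marked component.
\end{abstract}
\maketitle

\section{Introduction}

Counting the solutions of the Seiberg-Witten equations that are preserved by an anti-linear symmetry has led to several new results in low dimensions, among them Miyazawa's exotic projective planes in $S^4$ \cite{Miy}. For three-manifolds, this idea gives Li's real monopole Floer homology \cite{Li}. A Heegaard Floer version was introduced by Guth and Manolescu \cite{GM}. Let $Y$ be a closed, connected, oriented three-manifold, and let $\tau\ne\mathrm{id}$ be an orientation-preserving involution with fixed link $C$. Given a point $w\in C$, they define modules $\HFR^\circ(Y,\tau,w)$, in the usual four versions, over
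\[
\F[\up]\otimes\Lambda^*\cH_1(Y,\tau),\qquad \cH_1(Y,\tau)=\Hom(H^1(Y;\Z)^{-\tau^*},\Z).
\]
Here $\F=\Z/2$, and $\up$ is the variable of degree $-1$ that they call $U$. Their main theorem says that the isomorphism classes of these modules depend only on $(Y,\tau,w)$.

Much has been added since. The invariants are natural \cite{GM2}, and versions with an absolute $\Z/2$-grading \cite{Sri} and with integer coefficients \cite{Bon} have been developed. The hat version is computable \cite{LO,BGX} and satisfies a localization theorem \cite{Hen}, and there are extensions to sutured manifolds \cite{BGX} and links \cite{Xia,Xia2}. The point $w$, however, has remained part of the input. This leaves two problems, both raised in \cite[Section 3.3]{GM}. The first is whether the groups depend on the component of $C$ containing $w$. The second is to treat free involutions, for which there is no $w$ at all; the lack of such a theory is noted again in \cite{KPT}. We solve both.

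The first step is to choose the right ring. Call a map $u:Y\to S^1$ \emph{real} if $u\circ\tau=\bar u$, and let $G$ be the group of components of the space of real maps. Put
\[
W=\Hom(G,\F),\qquad W_0=\{\xi\in W\mid \xi(-1)=0\},
\]
\[
\A(Y,\tau)=\Sym^*(W)/(\xi^2\mid\xi\in W_0).
\]
We will see that $W_0=\cH_1(Y,\tau)\otimes\F$. A real map takes the value $\pm1$ at each $w\in C$, so evaluation at $w$ is an element $\up_w\in W$. It gives a splitting $\A(Y,\tau)=\F[\up_w]\otimes\Lambda^*\cH_1(Y,\tau)$. For a $\mathrm{Spin}^c$ structure $\s$, we write $\HFR^\circ(Y,\tau,w,\s)$ for the sum of the groups of \cite{GM} over all real structures on $\s$.

\begin{theorem}\label{thm:main}
Let $\tau\neq\mathrm{id}$ be any orientation-preserving involution of $Y$, possibly free. For $\circ\in\{-,\infty,+\}$, the construction in Section~\ref{sec:def} gives an $\A(Y,\tau)$-module $\HFR^\circ(Y,\tau,\s)$ whose isomorphism class depends only on $(Y,\tau,\s)$. For every $w\in C$ there is an isomorphism
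\[
\HFR^\circ(Y,\tau,\s)\cong\HFR^\circ(Y,\tau,w,\s)
\]
which respects the actions of $\cH_1(Y,\tau)$ and takes $\up_w$ to $\up$.
\end{theorem}

Thus the only role of the basepoint is to select a generator of the ring.

\begin{theorem}\label{thm:change}
Let $\delta$ be a path between two points $w,w'\in C$, and let $\gamma$ be the loop $\delta-\tau\delta$. For $\circ\in\{-,\infty,+\}$ there is a $\Lambda^*\cH_1(Y,\tau)$-linear isomorphism
\[
\HFR^\circ(Y,\tau,w',\s)\cong\HFR^\circ(Y,\tau,w,\s)
\]
which takes the action of $\up$ to that of $\up+[\gamma]$. In particular, it commutes with $\up^2$. If $[\gamma]=0$ in $\cH_1(Y,\tau)\otimes\F$, then it commutes with $\up$, and the vector spaces $\HFRh(Y,\tau,w,\s)$ and $\HFRh(Y,\tau,w',\s)$ are isomorphic as well.
\end{theorem}

The last hypothesis always holds for rational homology spheres, and hence for double branched covers of links with non-zero determinant. It cannot be dropped.

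\begin{theorem}\label{thm:example}
There are infinitely many knots $K\subset S^3$ with the following property. Let $(Y,\tau)$ be the double branched cover of the split union of $K$ and an unknot $O$, and let $w_K$ and $w_O$ lie over the two components. Then
\[
\dim\HFRh(Y,\tau,w_O)<\dim\HFRh(Y,\tau,w_K).
\]
Consequently, $\HFR^-(Y,\tau,w_O)$ and $\HFR^-(Y,\tau,w_K)$ are not isomorphic over $\F[\up]$.
\end{theorem}

Our complex uses two basepoints $z$ and $\tau z$ away from $C$, and $g+1$ alpha curves on a surface of genus $g$. The alpha curves separate the basepoints, so these do not determine a knot, which was the difficulty anticipated in \cite{GM}. The complex is defined over $\F[U]$, with $U$ of degree $-2$, and every path from $z$ to $\tau z$ gives a square root of $U$ up to homotopy. The central result is Proposition~\ref{prop:compare}: when $z$ and $\tau z$ are close to $w\in C$, our complex is isomorphic to the pointed one, with $U=\up^2$.

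Several ingredients come from earlier work. Pairs of basepoints exchanged by $\tau$ appear in Xiao's link invariants \cite{Xia,Xia2}. Setting $U=0$ in our complex gives a special case of the real sutured complex of Binns, Guth and Xiao \cite{BGX}, who allow empty fixed sets and study the effect of punctures at that level. The square roots of $U$ are adapted from Zemke's relative homology action \cite{Zem}. The ring is modeled on the one acting in Li's theory \cite{Li}, where the relations $\up_w^2=\up_{w'}^2$ already occur. Phenomena related to Theorem~\ref{thm:example} are the failure of a K\"unneth formula in \cite{BGX}, and the unequal actions of the two fixed points of a strongly invertible knot in \cite{Xia2}. We do not address naturality, or the comparison with monopoles.

\subsection*{Outline.}
Section~\ref{sec:diagrams} contains the topological preliminaries, and Section~\ref{sec:def} the definition of the complex. We compare it with the pointed complex in Section~\ref{sec:compare}. Theorems~\ref{thm:main} and~\ref{thm:change} are proved in Section~\ref{sec:invariance}, and Theorem~\ref{thm:example} in Section~\ref{sec:examples}.

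\section{Real Heegaard diagrams with paired basepoints}\label{sec:diagrams}

\subsection{The coefficient ring}
Let $z\in Y\smallsetminus C$, and let $\lambda$ be an integral $1$-chain with $\partial\lambda=n(\tau z-z)$. For a real map $u$ with $u(z)=e^{i\theta}$, the number
\[
\frac1{2\pi}\Bigl(2n\theta+\int_\lambda d\arg u\Bigr)
\]
is an integer, and its parity does not depend on the choice of $\theta$. This defines $[\lambda]\in W$, with $[\lambda](-1)=n \bmod 2$.

\begin{lemma}\label{lem:ring}
We have $W_0=\cH_1(Y,\tau)\otimes\F$, and every element of $W$ has the form $[\lambda]$. For any $\xi\in W\smallsetminus W_0$ we have $\A(Y,\tau)=\F[\xi]\otimes\Lambda^*W_0$. The element $U=\xi^2$ does not depend on $\xi$.
\end{lemma}

\begin{proof}
Consider the sequence
\[
0\to\{\pm1\}\to G\to H^1(Y;\Z)^{-\tau^*}\to0.
\]
A path from $z$ to $\tau z$ shows that $-1$ is non-trivial in $G$. If a real map has the form $e^{if}$, then $f+f\circ\tau$ is a constant $2\pi k$, and the linear homotopy from $f$ to $\pi k$ goes through real maps. An anti-invariant class is represented by an anti-invariant closed form. This integrates to a map $u$ with $u\cdot(u\circ\tau)$ constant, and a constant multiple of $u$ is real. Thus the sequence is exact. It splits, because the last group is free. That group is a summand of $H^1(Y;\Z)$, so loops represent all of $W_0$. The lemma follows.
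\end{proof}

\subsection{Real Heegaard splittings}
A \emph{real Heegaard surface} is a Heegaard surface $\Sigma\subset Y$ whose two sides are exchanged by $\tau$. It necessarily contains $C$. Such surfaces exist when $C\neq\emptyset$, by a theorem of Nagase; see \cite[Section 3.1]{GM}. A \emph{free stabilization} is a pair of ordinary stabilizations at points $p\ne\tau p$. For free involutions we need the following form of Rubinstein's results on one-sided splittings \cite{Rub}.

\begin{lemma}\label{lem:onesided}
If $\tau$ is free, then real Heegaard surfaces exist. Any two become equivariantly isotopic after free stabilizations.
\end{lemma}

\begin{proof}
Let $\ell\to Y/\tau$ be the line bundle associated to the cover. Consider the surfaces $F\subset Y/\tau$ that are zero sets of transverse sections of $\ell$. Real Heegaard surfaces correspond to those $F$ whose exterior is a handlebody.

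For any $F$, choose a \emph{tunnel system}: disjoint proper arcs in the exterior of $F$, with distinct endpoints on $F$, whose removal leaves a union of handlebodies. Let $F^+$ be the result of tubing $F$ along the arcs. Its exterior is obtained from those handlebodies by adding $1$-handles, so each of its components has connected boundary. Hence $F^+$ is connected. It does not separate, since $\ell$ is non-trivial, so its exterior is a single handlebody.

By the Reidemeister-Singer theorem for the exterior of $F$, two tunnel systems differ by isotopies, slides, and adding or deleting trivial arcs. Generically, the endpoints remain distinct on $F$ during these moves. Isotopies and slides change $F^+$ by an isotopy, and a trivial arc stabilizes it. So the stable isotopy class of $F^+$ depends only on $F$. It does not change when $F$ is tubed along an arc, because that arc can be completed to a tunnel system.

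A generic path of sections changes $F$ by isotopies, tubings, births of small spheres, and the inverse moves. A birth can be undone by a tubing. Thus all the surfaces $F$ give the same stable class. When the exterior of $F$ is a handlebody, we may take $F^+=F$.
\end{proof}

\subsection{Real domains and admissibility}
Fix a real Heegaard surface $\Sigma$ of genus $g$, one of its handlebodies, and a point $z\in\Sigma\smallsetminus C$. (The choice of handlebody is discussed in Section~\ref{sec:proofs}.)

\begin{definition}
A \emph{cut system} is a set $\ba$ of $g+1$ disjoint curves in $\Sigma\smallsetminus\{z,\tau z\}$ bounding disks that cut the handlebody into two balls, one containing $z$ and the other $\tau z$. With $\bb=\tau\ba$, we call $(\Sigma,\ba,\bb,z,\tau z)$ a \emph{paired diagram}.
\end{definition}

All curves will be in general position with respect to each other, their mirror images, and $C$. If we forget $\tau$, a paired diagram is a diagram for $Y$ with two basepoints, as in \cite{OSlink}. In particular, each point of $\T_\alpha\cap\T_\beta\subset\Sym^{g+1}(\Sigma)$ has a $\mathrm{Spin}^c$ structure. The $\tau$-invariant points will be called \emph{generators}.

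We view a domain as a function on the set of regions, and call it \emph{real} if it is $\tau$-invariant. For any number of curves, a real domain from $\x$ to $\y$ has real index
\begin{equation}\label{eq:index}
\ind_R(\phi)=\tfrac12\ind(\phi)-\tfrac14\bigl(\sigma(\x)-\sigma(\y)\bigr);
\end{equation}
see \cite[Sections 2.3 and 4.2]{GM}. Here $\ind(\phi)=e(\phi)+n_\x(\phi)+n_\y(\phi)$ is the usual index \cite{Lip}, and $\sigma(\x)$ is a sum of local signs at the points of $\x\cap C$. A real bigon with convex corners goes from a point with $\sigma=-1$ to one with $\sigma=1$.

Given a finite collection of cut systems, let $\Pi$ be the space of real domains, with coefficients in $\R$, whose boundary is a combination of their curves and the mirror images. Capping off $P\in\Pi$ gives a class $\widehat P\in H_2(Y;\R)^{-\tau_*}$. Adding $P$ to a domain in the $\mathrm{Spin}^c$ structure $\s$ changes the real index by
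\[
\iota(P)=\tfrac12\langle c_1(\s),\widehat P\rangle+2n_z(P).
\]
For example, let $A_1\ni z$ and $A_2\ni\tau z$ be the components of $\Sigma\smallsetminus\ba$, and put $P_r=A_r+\tau A_r$. Then $\iota(P_1)=\iota(P_2)=\iota([\Sigma])=2$.

\begin{definition}
The collection is \emph{admissible} (for $\s$) if $\iota(P)>0$ for every non-zero $P\in\Pi$ with $P\geq0$.
\end{definition}

In that case there are only finitely many non-negative real domains with given corners and real index. Indeed, an infinite set of non-negative integer vectors contains two comparable ones, and their difference would violate admissibility. The next lemma is a version of the winding argument in \cite[Section 5]{OS}.

\begin{lemma}\label{lem:wind}
Given finitely many admissible collections, possibly empty, any cut system $\ba$ can be isotoped in $\Sigma\smallsetminus\{z,\tau z\}$ so that its union with each of them is admissible.
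\end{lemma}

\begin{proof}
In each region of each collection, choose two generic test points $p_1,p_2$. Isotope $\ba$ so that $p_r$ and $\tau p_r$ lie outside $A_r$, for all these points. Choose disjoint curves $\eta_1,\dots,\eta_g$ dual to $g$ homologically independent curves of $\ba$. We ask that they avoid the orbits of $z$ and of the test points, and be transverse to all the $\tau\eta_j$. Wind $\ba$ $N$ times along each $\eta_i$, and $N$ times in the opposite direction along a parallel copy.

Fix one of the collections, and add the wound system to it. The spaces $\Pi$ for different $N$ are identified, in a way that preserves $\iota$ and the multiplicities at the test points. At suitable points on $\eta_i$ and its copy, away from the mirror winding regions, the multiplicity of $P$ changes by $+N\eta_i\cdot\partial_\alpha P$ and $-N\eta_i\cdot\partial_\alpha P$.

Suppose that admissibility fails for infinitely many $N$. Normalize the offending domains and pass to a limit. We obtain $P\ne0$ which is non-negative at the test points, with $\iota(P)\le0$ and $\eta_i\cdot\partial_\alpha P=0$ for all $i$. Then $\partial_\alpha P$ is a multiple of $\partial A_1=-\partial A_2$. Thus $P=P'+cP_r$ for some $r$ and some $c\ge0$, where $P'$ belongs to the original collection. We have $P'=P$ at the points $p_r$, so $P'\ge0$. Now $\iota(P')+2c\le0$ forces $P'=0$ and $c=0$, a contradiction.
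\end{proof}

\section{Definition of the invariants}\label{sec:def}

\subsection{The symplectic manifold}
Choose a complex structure $\fj$ and an area form on $\Sigma$, both reversed by $\tau$. Let $R$ be the induced involution of $\Sym^m(\Sigma)$, and let $V_p$ be the divisor $p+\Sym^{m-1}(\Sigma)$. By \cite[Section 7]{Per}, the product form can be smoothed to a K\"ahler form $\omega$ by changing its potentials in a small neighborhood of the diagonal. After averaging, $R^*\omega=-\omega$. The tori are Lagrangian, and the $\omega$-area of a polygon is the area of its domain.

Mark a finite $\tau$-invariant set of points which includes the basepoints and meets every region. A family $J=(J_t)_{t\in[0,1]}$ of $\omega$-tame almost complex structures is \emph{allowed} if $J_tR_*=-R_*J_{1-t}$, and $V_p$ is $J_t$-holomorphic for every marked $p$. The Cayley transform centered at $\Sym^m(\fj)$ identifies the allowed families with a convex set.

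A strip $u:\R\times[0,1]\to\Sym^m(\Sigma)$ between $\T_\alpha$ and $\T_\beta$ is \emph{real} if $u(s,1-t)=Ru(s,t)$. Equivalently, its lower half is a strip between $\T_\alpha$ and $\mathrm{Fix}(R)$. For generic $J$, the real holomorphic strips with domain $\phi$ form a manifold of dimension $\ind_R(\phi)$ \cite[Section 2.2]{GM}. By unique continuation, it suffices for this to perturb $J$ near the generators. When $\ind_R(\phi)=1$, we let $\#(\phi)\in\F$ be the number of these strips modulo translation. It vanishes unless $\phi\geq 0$.

\subsection{Bubbles}
For the rest of this section, $\cH$ is an admissible paired diagram, so $m=g+1$.

\begin{lemma}\label{lem:ends}
Let $\phi$ be a real domain from $\x$ to $\y$ with $\ind_R(\phi)=2$. Summing over the decompositions of $\phi$ into two real domains of real index one, we have
\[
\sum_{\phi_1*\phi_2=\phi}\#(\phi_1)\#(\phi_2)=
\begin{cases}1&\text{if $\x=\y$ and $\phi\in\{P_1,P_2\}$,}\\0&\text{otherwise.}\end{cases}
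\]
\end{lemma}

\begin{proof}
We work with half strips. The domain of a non-constant disk on $\T_\alpha$ is a non-zero, non-negative combination of $A_1$ and $A_2$. A non-constant sphere, or the double of a non-constant disk on $\mathrm{Fix}(R)$, has domain $d[\Sigma]$ with $d\geq1$. Thus every bubble has Maslov index at least two. By the standard analysis \cite{Oh}, ends other than broken strips occur only for $\x=\y$, and correspond to index two disks through $\x$.

On $\T_\alpha$, these disks have domain $A_1$ or $A_2$. Since $m>g$, each of the two counts is odd \cite[Theorem 5.5]{OSlink}. On $\mathrm{Fix}(R)$, they are the halves of real spheres with domain $[\Sigma]$. Such spheres are simple, and hence regular for generic $J$ \cite{Wel}. The two halves of a simple sphere are distinct disks, so these ends cancel, as in \cite[Section 4.4]{GM}.
\end{proof}

\subsection{The complex and the module structure}
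Let $\CFR^-(\cH,\s)$ be the free $\F[U]$-module on the generators in $\s$. For an integer-valued function $f$ on real domains, put
\[
\partial[f]\,\x=\sum_\y\ \sum_{\ind_R(\phi)=1}f(\phi)\,\#(\phi)\,U^{n_z(\phi)}\y,
\]
where $\phi$ goes from $\x$ to $\y$. The differential is $\partial=\partial[1]$. Lemma~\ref{lem:ends} gives $\partial^2=U+U=0$. We set $\CFR^\infty=U^{-1}\CFR^-$ and $\CFR^+=\CFR^\infty/\CFR^-$, and denote the homologies by $\HFR^\circ(\cH,\s)$.

Let $\lambda$ be a $1$-chain in $\Sigma$, in general position, with $\partial\lambda=n(\tau z-z)$. Let $\lambda\cdot\partial_\alpha\phi$ be the sum of the jumps of $\phi$ at the points where $\lambda$ crosses $\ba$. Define
\[
e_\lambda(\phi)=n\,n_z(\phi)+\lambda\cdot\partial_\alpha\phi,\qquad A_\lambda=\partial[e_\lambda].
\]

\begin{proposition}
The maps $A_\lambda$ make $\HFR^\circ(\cH,\s)$ into a module over $\A(Y,\tau)$, extending the action of $\F[U]$.
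\end{proposition}

\begin{proof}
The function $e_\lambda$ is additive, with $e_\lambda(P_1)=0$ and $e_\lambda(P_2)=2n$. Weight the identity in Lemma~\ref{lem:ends} by $e_\lambda$, by $e_\lambda e_{\lambda'}$, and by $\binom{e_\lambda}2$, and sum over $\phi$. We obtain
\[
[\partial,A_\lambda]=0,\qquad
[A_\lambda,A_{\lambda'}]=\bigl[\partial,\partial[e_\lambda e_{\lambda'}]\bigr],\qquad
A_\lambda^2+nU=\bigl[\partial,\partial[\tbinom{e_\lambda}2]\bigr].
\]
The map $A_\lambda$ is additive in $\lambda$, and $H_1(\Sigma)\to H_1(Y)$ is onto. By Lemma~\ref{lem:ring}, it remains to show that $A_\lambda\simeq0$ when $[\lambda]=0$. In that case $n$ is even, so after subtracting $n$ copies of a path we may assume that $\lambda$ is closed. Then $e_\lambda(P)=\pm\lambda\cdot\widehat P$ is even for each integral $P\in\Pi$. Hence there is an $\F$-valued function $f$ on the generators with $e_\lambda(\phi)\equiv f(\x)+f(\y)$. The map $\x\mapsto f(\x)\x$ is a null-homotopy.
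\end{proof}

\section{Comparison with the pointed theory}\label{sec:compare}

\subsection{Splitting the basepoint}
Let $\cH=(\Sigma,\ba,\bb,w)$ be a strongly $\s$-admissible pointed real diagram in the sense of \cite{GM}. Thus $w\in C$, and there are $g$ alpha curves. Its complex $\mathsf C$ is free over $\F[\up]$, with differential
\[
d\x=\sum_\y\sum_{\ind_R(\phi)=1}\#(\phi)\,\up^{n_w(\phi)}\y.
\]
The identity $d^2=0$ is proved in \cite[Section 4.5]{GM}. A loop $\gamma$ acts by the same formula with the extra weight $\gamma\cdot\partial_\alpha\phi$. In this diagram $\ind_R([\Sigma])=1$. Strong admissibility implies that every non-zero, non-negative real domain from a generator to itself has positive real index.

Choose a holomorphic coordinate $\zeta$ centered at $w$ in which $\tau$ is conjugation. Write $\Delta_r=\{|\zeta|<r\}$, and assume that $\Delta_3$ is a small disk inside the region of $w$. Let
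\[
\Gamma=\{\exp(\tfrac12\sin\theta+i\theta)\mid\theta\in\R\}\subset\C.
\]
For small $\ep>0$, add the curves $\alpha_0=\ep\Gamma$ and $\beta_0=\ep\bar\Gamma$, and take $z=i\ep$. The result is a paired diagram $\cH^w$. The new curves meet at $q_0=-\ep$ and $q_1=\ep$. They cut out a bigon from $q_0$ to $q_1$ containing $w$, and two crescents containing $z$ and $\tau z$. The generator $\x\times q_i$ has the same $\mathrm{Spin}^c$ structure as $\x$, because the associated vector fields agree outside a ball.

A real domain $\phi'$ from $\x\times q_i$ to $\y\times q_j$ agrees, outside the new curves, with a real domain $\phi$ from $\x$ to $\y$. Let $k=n_w(\phi)$. Let $l$ be the multiplicity of $\phi'$ on the bigon, and $c$ its multiplicity on the crescents. The condition at the corners reads
\begin{equation}\label{eq:corner}
2c+j=i+k+l.
\end{equation}
Thus $\phi'$ is determined by $(\phi,l,i)$. We have $\ind(\phi')=\ind(\phi)+l+2c-k$ and $\sigma(q_i)=2i-1$, so \eqref{eq:index} gives
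\begin{equation}\label{eq:newindex}
\ind_R(\phi')=\ind_R(\phi)+l.
\end{equation}
In particular, $\cH^w$ is admissible.

\begin{proposition}\label{prop:compare}
For suitable $\ep$ and almost complex structures, the map
\begin{equation}\label{eq:iso}
\CFR^-(\cH^w,\s)\to\mathsf C,\qquad U^c(\x\times q_i)\mapsto\up^{2c+i}\x
\end{equation}
is an isomorphism of complexes. It commutes with the actions of loops in $\Sigma\smallsetminus\Delta_3$. If $\lambda$ is the straight segment from $z$ to $\tau z$, it takes $A_\lambda$ to multiplication by $\up$.
\end{proposition}

\subsection{Degenerations}
We will use the following set-up twice. Let $B\subset\C$ be a disk about $0$, and let $\pi:\cX\to B$ be a proper holomorphic map, where $\cX$ is a closed analytic subset of a K\"ahler manifold with form $\Omega$. We assume that:
\begin{itemize}
\item $\cX$ has an anti-holomorphic involution covering conjugation.
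\item For $\ep>0$, the fiber $X_\ep$ is the symmetric product of a paired diagram, whose combinatorial type does not depend on $\ep$.
\item An open subset of $\cX$ is identified with $Q\times B$, for a complex manifold $Q$. The two tori lie in $Q$ and do not depend on $\ep$, so they give boundary conditions in $X_0$ too.
\item $J'$ is a symmetric family of $\Omega$-tame almost complex structures for which $\pi$ is holomorphic. It is allowed on each $X_\ep$ with $\ep>0$, and is the given complex structure near the singularities of $\cX$.
\end{itemize}
By a \emph{configuration} we mean a chain of real $J'$-holomorphic strips, with trees of disks and spheres attached.

\begin{lemma}\label{lem:degenerate}
Let $\phi'$ have real index one, and suppose that the configurations in $X_\ep$ with domain $\phi'$ have bounded $\Omega$-energy as $\ep\to0$. Then any sequence of them with $\ep\to0$ has a subsequence converging to a configuration in $X_0$.

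Suppose that all such limits belong to a finite set $S$ of regular real strips, taken modulo translation. Suppose also that $\pi$ is a submersion along these strips, and that their small deformations into $X_\ep$ have domain $\phi'$. Then $\#(\phi')=|S|\bmod2$, for small $\ep$ and any sufficiently small generic perturbation of $J'|_{X_\ep}$.
\end{lemma}

\begin{proof}
The first statement is Gromov compactness \cite{MS}. We apply it in $Q\times B$ near the boundary, and elsewhere in the ambient manifold, to which $J'$ can be extended. For the second statement, trivialize $\pi$ equivariantly over real $\ep$ near the strips in $S$, extending the trivialization near the tori. By the implicit function theorem, each of them has a unique nearby deformation, which is regular. By compactness, there are no other configurations for small $\ep$. These properties persist under a small perturbation of $J'|_{X_\ep}$.
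\end{proof}

We also need to solve a boundary value problem. The method is the classical one used for Theodorsen's equation in conformal mapping.

\begin{lemma}\label{lem:RH}
Let $D$ be an effective divisor in the interior of $\R\times[0,1]$, invariant under $t\mapsto1-t$, and fix a sign. There is exactly one meromorphic function $f$ on the strip, with no zeros and with polar divisor $D$, such that
\[
f(s,1-t)=\overline{f(s,t)},\qquad f(s,0)\in\Gamma,\qquad \lim_{s\to-\infty}f=\pm1,
\]
and $f$ tends to a point of $\Gamma\cap\bar\Gamma=\{1,-1\}$ as $s\to\infty$. The linearized problem, with $D$ fixed, is invertible.
\end{lemma}

\begin{proof}
Let $b$ be the Blaschke product on the strip with zero divisor $D$ and limit $1$ at $-\infty$. It has the same symmetry as $f$. Write $f=\pm b^{-1}e^\xi$, where $\xi$ is holomorphic and tends to $0$ at $-\infty$. Then $\xi$ is real on the line $t=\frac12$, so it tends to $0$ at $+\infty$ too. The convergence is exponential, because $\Gamma$ and $\bar\Gamma$ are transverse.

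Such a function $\xi$ is determined by $p=\operatorname{Re}\xi(\cdot,0)$. Taking Fourier transforms in $s$, we find $\operatorname{Im}\xi(\cdot,0)=\mathsf Hp$, where $\mathsf H$ is the multiplier $-i\tanh(\kappa/2)$ at frequency $\kappa$. Let $\theta_0$ be a continuous argument of $\pm b^{-1}(\cdot,0)$. The boundary condition becomes
\[
p=\tfrac12\sin(\theta_0+\mathsf Hp).
\]
Since $\sin\theta_0\in L^2(\R)$ and $\|\mathsf H\|\le1$, the right hand side is a contraction of $L^2(\R)$. So there is a unique solution. Comparing $p$ with its translates gives $\|p'\|_{L^2}\le\|\theta_0'\|_{L^2}$. Hence the corresponding $\xi$ is continuous up to the boundary and vanishes at both ends. It is smooth by Schwarz reflection in the analytic curve $\Gamma$.

The linearization is $\bar\partial$ on the half strip, acting on functions which are real for $t=\frac12$ and satisfy $\operatorname{Re}\xi=a(s)\operatorname{Im}\xi$ for $t=0$, where $|a|\le\frac12$. The same estimate shows that it is injective. Scaling $a$ to zero keeps the two boundary conditions transverse at the ends, so the index is zero.
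\end{proof}

\subsection{Counting strips}

\begin{lemma}\label{lem:count}
For suitable $\ep$ and almost complex structures, the following hold for all $\phi'=(\phi,l,i)$ of real index one.
\begin{enumerate}
\item If $l\ne0$ and $\phi\neq0$, then $\#(\phi')=0$.
\item If $l=0$ and $\phi\ne[\Sigma]$, then $\#(\phi')=\#(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $l=0$, then \eqref{eq:corner} shows that $\phi'\ge0$ exactly when $\phi\ge0$. So we need only consider the finitely many non-negative $\phi'$.

\emph{The family.} Let $M=\Sym^g(\Sigma)$ and $M'=\Sym^{g+1}(\Sigma)$, and identify $M$ with the divisor $V=w+M$ in $M'$. Let $\cX$ be the blow-up of $M'\times B$ along $V\times\{0\}$, with projection $\varpi:\cX\to M'$. Denote the proper transforms of $M'\times\{0\}$ and $V\times B$ by $\widetilde M'$ and $\widetilde V$. The central fiber is the union of $\widetilde M'$ and the exceptional divisor $Z$. The complement $Z\smallsetminus\widetilde M'$ is the normal bundle $N$ of $V$, and $Z\cap\widetilde V$ is its zero section.

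Differentiating $(\zeta,D)\mapsto\zeta+D$ in $\zeta$, at $\zeta=0$, gives a holomorphic section $\nu$ of $N$. Represent the part of a divisor near $w$ by a monic polynomial. Then $V$ is cut out by the constant term, and the constant term of $(T-\zeta)q(T)$ is $-\zeta q(0)$. Therefore the zero divisor of $\nu$ is $V_w\subset M$.

For $D$ near $\T_\alpha\cup\T_\beta$, the map $(\zeta,D,\ep)\mapsto(\ep\zeta+D,\ep)$ extends to a chart of $\cX$, with value $\zeta\nu(D)$ at $\ep=0$. In this chart the tori are $\Gamma\times\T_\alpha$ and $\bar\Gamma\times\T_\beta$ for every $\ep$.

Take $\omega$ on $M'$ to be a product near $\bar\Delta_1\times(\T_\alpha\cup\T_\beta)$. Let $\Omega$ be the sum of $\varpi^*\omega$, an area form on $B$, and a small multiple of a curvature form of $\mathcal O(-Z)$ that is positive on the fibers of $Z\to V$. Near the tori, we choose this curvature form to be pulled back from the blow-up of $\Delta_1\times B$. Then $\Omega$ vanishes on the tori in each fiber. The energy in the class $\phi'$ is thus a function of $\ep$, which is bounded by Stokes' theorem.

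\emph{The almost complex structure.} Choose a generic $J$ on $M$, close to $\Sym^g(\fj)$. As usual, we take it equal to $\Sym^g(\fj)$ near the marked divisors, and at all divisors meeting $\Delta_3$. At a point of $M'$ which meets $\Delta_1$, set
\[
J'=\begin{cases}
\fj\times J&\text{if exactly one of its points lies in $\bar\Delta_2$,}\\
\Sym^{g+1}(\fj)&\text{if at least two of its points lie in $\Delta_3$.}
\end{cases}
\]
The two formulas agree on the overlap. Use a symmetric cut-off to interpolate to $\Sym^{g+1}(\fj)$, without changing $J'$ at the divisors meeting $\Delta_{1/2}$. The divisors $V_p$ for $p\in\Delta_{1/2}$ are $J'$-holomorphic, so $J'$ is allowed for all small $\ep$. Moreover, $J'|_V=J$. Near $V$ the structure is either integrable or a product, so it lifts smoothly to $\cX$. It is tamed by $\omega$ and $\Omega$ if $J$ is close enough to $\Sym^g(\fj)$.

\emph{The limits.} Let $u$ be a limit configuration in $X_0$. Its components with boundary lie in $Z$. Hence $\varpi u$ consists of real strips and disks in $M$, and spheres in $M'$. Each non-constant disk or sphere has as domain a positive multiple of $[\Sigma]$. Intersecting with the marked divisors away from $w$, we get
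\[
\phi=\phi_1+\dots+\phi_r+a[\Sigma],\qquad a\ge0,
\]
where the $\phi_h$ are the domains of non-constant real $J$-holomorphic strips in $M$. By \eqref{eq:newindex}, we have $1-l=\ind_R(\phi)\ge r+a$. If $l>0$, this forces $\phi=0$. So there are no limits in case (1), and Lemma~\ref{lem:degenerate} applies with $S=\emptyset$.

In case (2) we must have $r=1$ and $a=0$. One component of $u$ projects to a strip $v$ with domain $\phi$, and the other non-constant components lie in fibers of $Z\to V$. In particular, no non-constant component is contained in $\widetilde M'$ or $\widetilde V$. These two hypersurfaces miss the tori, and their intersection numbers with $u$ are $0$ and $l=0$. By positivity of intersections, $u$ avoids both, so it lies in the $\C^*$-bundle of non-zero vectors in $N$.

Spheres in $\C^*$ are constant, and so are disks with boundary on $\Gamma$ or $\bar\Gamma$. A real strip in $\C^*$ between these curves has $k=l=0$, so it has $c=0$ by \eqref{eq:corner}, and is constant too. Thus $u$ is a single strip, of the form $f\cdot\nu(v)$. It is holomorphic, real and nowhere zero, with the required boundary conditions, precisely when $f$ solves the problem in Lemma~\ref{lem:RH} for $D=v^*V_w$. The sign is prescribed by $q_i$.

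Consequently each real strip $v$ with domain $\phi$ has exactly one lift. The linearized operator at the lift is an extension of the surjective operator at $v$ by the invertible operator from Lemma~\ref{lem:RH}, so it is surjective. Deformations of the lift start at $q_i$, agree with $\phi$ away from $w$, and have $l=0$; hence their domain is $\phi'$. Since $\pi$ is a submersion along $N$, Lemma~\ref{lem:degenerate} gives (2).
\end{proof}

The two remaining kinds of domains can be handled algebraically.

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Identify the two modules by \eqref{eq:iso}, so that $U=\up^2$. By \eqref{eq:corner}, a domain $(\phi,l,i)$ contributes to the map $\up^i\x\mapsto\up^{i+k+l}\y$. Lemma~\ref{lem:count} shows that $\partial=\partial_0+\partial_1$, where $\partial_l$ counts the domains with multiplicity $l$ on the bigon, and that
\[
\partial_1(\up^i\x)=a_{\x,i}\,\up^{i+1}\x,\qquad
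\partial_0(\up^i\x)=d(\up^i\x)+b_{\x,i}\,\up^{i+1}\x\qquad(i=0,1)
\]
for some $a_{\x,i},b_{\x,i}\in\F$. The domain $P_1$ has $l=2$, and $P_2$ has $l=0$. Separating the identities of Lemma~\ref{lem:ends} according to $l$, we get
\[
\partial_1^2=\up^2,\qquad[\partial_0,\partial_1]=0,\qquad\partial_0^2=\up^2.
\]
The first equation says that $a_{\x,0}a_{\x,1}=1$, so $\partial_1=\up$. The second then gives $b_{\x,0}=b_{\x,1}$. Thus $\partial_0=d+\up b$, where $b$ is a diagonal matrix over $\F$. Since $d^2=0$, the third equation becomes
\[
\up(db+bd)+\up^2b=\up^2.
\]
The diagonal entries of $db+bd$ vanish, so $b$ is the identity. Hence $\partial=(d+\up)+\up=d$.

A loop $\gamma$ outside $\Delta_3$ gives $\phi'$ the weight $\gamma\cdot\partial_\alpha\phi$, which is zero for $\phi=0$ and for $\phi=[\Sigma]$. So the two actions of $\gamma$ agree, by Lemma~\ref{lem:count}. The segment $\lambda$ crosses the alpha curves once, when it passes from the bigon to the crescent of $\tau z$. Therefore $e_\lambda(\phi')=c+(c-l)\equiv l \pmod 2$, and $A_\lambda=\partial_1=\up$.
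\end{proof}

\section{Proof of invariance}\label{sec:invariance}

By an \emph{equivalence} we mean an $\F[U]$-linear homotopy equivalence of minus complexes which commutes with the maps $A_\lambda$ up to homotopy. It induces isomorphisms of $\A(Y,\tau)$-modules in all three versions.

\subsection{Almost complex structures}
A path of allowed families gives a continuation map. All bubbles have index at least two, so the usual argument shows that this map is a homotopy equivalence. Weighting the same count by $e_\lambda$ gives the homotopy for $A_\lambda$. Families close to $\Sym^m(\fj)$ are tamed by any two given choices of $\omega$, so that choice does not matter.

For nearby complex structures $\fj$, the symmetric products are identified by equivariant diffeomorphisms which preserve the tori and the marked divisors, and are nearly holomorphic. One family $J$ is then allowed for both. Since the space of anti-invariant $\fj$ is connected, the complex is independent of $\fj$ up to equivalence; compare \cite[Theorem 6.1]{OS}.

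\subsection{Isotopies and handleslides}

\begin{proposition}\label{prop:slides}
For a fixed real Heegaard surface and handlebody, the module $\HFR^\circ(\cH,\s)$ is independent, up to isomorphism, of $z$ and of the admissible cut system.
\end{proposition}

\begin{proof}
Fix $z$, and let $\ba^0,\dots,\ba^k$ be an admissible collection. We count holomorphic polygons with boundary on $\T_{\alpha^k},\dots,\T_{\alpha^0}$ and $\mathrm{Fix}(R)$, with the weight $U^{n_z}$ of their doubles. Polygons with no side on $\mathrm{Fix}(R)$ get the weight $U^{n_z+n_{\tau z}}$, which is that of their union with their mirror image. At the corners between two alpha tori we use only the torsion $\mathrm{Spin}^c$ structure. The maps then preserve $\s$, and the counts are finite by admissibility. No bubbles occur in moduli spaces of dimension at most one. So the triangle maps are chain maps, and are associative up to homotopy.

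For an admissible pair $(\ba,\ba')$, the diagram $(\Sigma,\ba',\ba,z,\tau z)$ is an ordinary admissible diagram for $\#^g(S^1\times S^2)$, as one sees by adding mirror images to its periodic domains. Its minus Floer homology has a unique non-zero class $\Theta$ of top degree, and the product of two such classes is again the top class \cite{OS,OSlink,Zem}. Set both variables equal to $U$. Counting triangles with one corner at a cycle representing $\Theta$, we get maps $F_{\alpha\to\alpha'}$ such that
\[
F_{\alpha'\to\alpha''}F_{\alpha\to\alpha'}\simeq F_{\alpha\to\alpha''}
\]
for admissible triples.

Let $\ba''$ be a small Hamiltonian translate of $\ba$. The triple is admissible, because the additional domains are thin, have $\iota=0$, and take both signs. In this case $\Theta$ is the continuation element of the isotopy. Thus $F_{\alpha\to\alpha''}$ is homotopic to a continuation map (compare \cite[Section 11]{Lip}), and is a homotopy equivalence. It follows that $F_{\alpha\to\alpha'}$ has a left homotopy inverse, and $F_{\alpha'\to\alpha''}$ has a right one. The first conclusion holds for every admissible pair, including $(\ba',\ba'')$. So both maps are homotopy equivalences.

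Now weight the double $\psi$ of a triangle by $n\,n_z(\psi)+\lambda\cdot(\partial_\alpha\psi+\partial_{\alpha'}\psi)$. If a strip $\phi$ between $\T_{\alpha'}$ and $\T_\alpha$ breaks off, it carries the weight
\[
n\bigl(n_z(\phi)+n_{\tau z}(\phi)\bigr)+n\bigl(n_{\tau z}(\phi)-n_z(\phi)\bigr),
\]
which is even. Hence the weighted count is a homotopy between $A_\lambda F_{\alpha\to\alpha'}$ and $F_{\alpha\to\alpha'}A_\lambda$, and $F_{\alpha\to\alpha'}$ is an equivalence. Given any two admissible cut systems, Lemma~\ref{lem:wind} supplies a third which forms an admissible pair with each.

Finally, moving $z$ within its region, and dragging the ends of $\lambda$ along, changes neither the complex, nor $A_\lambda$, nor $[\lambda]$. The construction is symmetric in $z$ and $\tau z$. So the isomorphism class is locally constant on $(\Sigma\smallsetminus C)/\tau$. This space is connected, being the interior of the surface $\Sigma/\tau$.
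\end{proof}

\subsection{Stabilizations}
Let $E$ be a torus with curves $\alpha_0$ and $\beta_0$ meeting in one point $c$, and let $o\in E$ lie on neither. Let $\bar E$ be its mirror image, with corresponding points $\bar c$ and $\bar o$. Form a paired diagram $\cH'$ by summing $\cH$ with $E$ and $\bar E$ at points $p\neq\tau p$. We have bijections $\x\mapsto c\times\x\times\bar c$ on generators and $\phi\mapsto\phi'$ on real domains. They preserve $\mathrm{Spin}^c$ structures, non-negativity, $\ind_R$, $n_z$ and $e_\lambda$.

\begin{proposition}\label{prop:stab}
For suitable choices, $\#(\phi')=\#(\phi)$ whenever $\ind_R(\phi)=1$. Hence the complexes of $\cH$ and $\cH'$ are equivalent.
\end{proposition}

\begin{proof}
\emph{The family.} Let $\Sigma_0=E\vee\Sigma\vee\bar E$, with nodes at $o=p$ and $\bar o=\tau p$. Plumb the two nodes with parameter $\ep\in B$, using conjugate coordinates. This gives a family of curves $\Sigma_\ep$ with a real structure, which is a product away from the nodes.

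Let $m=g+1$, and let $\Pic\to B$ parametrize line bundles of degree $m+2$, with multidegree $(1,m,1)$ on $\Sigma_0$. Since $\Sigma_0$ is of compact type, this is a smooth projective family, with central fiber $E\times\Pic^m(\Sigma)\times\bar E$. Let $\cX$ be the space of pairs $(L,[f])$, where $L\in\Pic$ and $f$ is a non-zero section of $L$. For $\ep\neq0$ its fiber is $\Sym^{m+2}(\Sigma_\ep)$.

We construct $\cX$ as in \cite[Chapter IV]{ACGH}. Normalize the Poincar\'e bundle along $z$. Choose an effective relative divisor $D$ of large degree on each component, away from the nodes and the marked points. The spaces $H^0(L(D))$ form a vector bundle $\mathcal E$ over $\Pic$, and $\cX\subset\mathbb P(\mathcal E)$ is the zero set of the restriction map to $D$. The cokernel of the fiberwise derivative of this equation at $(L,[f])$ is the cokernel of
\begin{equation}\label{eq:petri}
f:H^1(\mathcal O)\to H^1(L).
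\end{equation}

Let $h:X_0\to E\times\bar E$ record the restrictions of $L$ to the two tails. Suppose that $h(L,[f])=(q,q')$ with $q\ne o$ and $q'\ne\bar o$. Then $\mathcal O_E(q-o)$ and $\mathcal O_{\bar E}(q'-\bar o)$ are acyclic, so restriction gives $H^*(\Sigma_0,L)\cong H^*(\Sigma,L)$. In particular $f|_\Sigma\ne0$, and \eqref{eq:petri} is onto. Thus $\cX$ is smooth and $\pi$ is a submersion along this part of $X_0$, which is
\[
(E\smallsetminus o)\times\Sym^m(\Sigma)\times(\bar E\smallsetminus\bar o).
\]
Let $Q$ be a small neighborhood of the two tori in it. The divisors in $Q$ are supported where the family of curves is a product, so they give a chart $Q\times B$ of $\cX$.

Choose a K\"ahler form $\Omega$ on $\mathbb P(\mathcal E)$ in the class $c_1(\mathcal O(1))+K\vartheta$, where $\vartheta$ is the theta class and $K\gg0$. Choose a generic $J$ on $\Sym^m(\Sigma)$, close to $\Sym^m(\fj)$ and equal to it outside small neighborhoods of the generators. In $Q\times B$, use $J$ on the middle factor near $(c,\bar c)$, and cut off this perturbation in the $E\times\bar E$ directions. Keep the given complex structure on the other factors and outside the chart. This defines $J'$, and $h$ is $J'$-holomorphic.

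\emph{The energy bound.} Give the $\Sigma_\ep$ area forms of bounded total area, independent of $\ep$ away from the necks. The associated forms $\omega_\ep$ can be taken equal to one product form on $Q$. For a configuration $u$ with domain $\phi'$, the integral of $u^*\omega_\ep$ is the area of $\phi'$. So the part of $u$ in $Q$ has uniformly bounded energy.

The class $c_1(\mathcal O(1))$ is dual to $V_z$, and the curves in each cut system are disjoint. Hence both $c_1(\mathcal O(1))$ and $\vartheta$ vanish on the tori. Choose $1$-forms $\mu_\ep$ supported in $Q$, smooth down to $\ep=0$, such that $\Omega-d\mu_\ep$ vanishes on both tori. The integral of $u^*d\mu_\ep$ is bounded, by the previous paragraph. The integral of $u^*(\Omega-d\mu_\ep)$ depends only on $\phi'$ and $\ep$. It is bounded by Stokes' theorem, applied to a family of smooth strips with a fixed boundary in $Q$. Thus Lemma~\ref{lem:degenerate} applies.

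\emph{The limits.} Let $u$ be a limit configuration. In a torus with two curves meeting once, all holomorphic strips, disks and spheres are constant. So $hu$ is constant, and $u$ lies in $\{c\}\times\Sym^m(\Sigma)\times\{\bar c\}$. Intersecting with the divisors $\{f(q)=0\}$, for marked points $q\in\Sigma$, shows that its domain is $\phi$. Since $\ind_R(\phi)=1$ and $J$ is generic, $u$ is a single strip. Conversely, each real strip with domain $\phi$ gives a regular strip in $X_0$, because the constant strip at $(c,\bar c)$ is regular. Lemma~\ref{lem:degenerate} now gives $\#(\phi')=\#(\phi)$.
\end{proof}

\subsection{Conclusion}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Admissible paired diagrams exist by Lemma~\ref{lem:wind}. Suppose first that $C\neq\emptyset$, and let $w\in C$. Any real Heegaard surface carries a strongly $\s$-admissible pointed diagram $\cH$ with basepoint $w$ \cite[Section 3.9]{GM}. By Proposition~\ref{prop:slides}, every admissible paired diagram on that splitting gives the same module as $\cH^w$. If $u$ is a real map and $\lambda$ is the segment through $w$, a continuous argument of $u$ along $\lambda$ satisfies
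\[
\arg u(z)+\arg u(\tau z)=2\arg u(w).
\]
Hence $[\lambda]=\up_w$. Inverting $U=\up^2$ is the same as inverting $\up$, so Proposition~\ref{prop:compare} identifies our module with $\HFR^\circ(Y,\tau,w,\s)$ in all three versions. The latter is independent of the diagram by \cite[Section 5]{GM}.

Now suppose that $\tau$ is free. The choice of a handlebody amounts to the sign of the section of $\ell$ in the proof of Lemma~\ref{lem:onesided}. Since we may join any two sections by a path, that proof relates any two splittings together with their chosen handlebodies. Equivariant isotopies act trivially on $W$ and on $\mathrm{Spin}^c$ structures. Invariance therefore follows from Propositions~\ref{prop:slides} and~\ref{prop:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:change}]
The winding number of a real map $u$ along $\gamma$ is $\frac1\pi\int_\delta d\arg u$. It is odd exactly when $u(w)\neq u(w')$. Thus $\up_{w'}=\up_w+[\gamma]$, and we apply Theorem~\ref{thm:main} at $w$ and at $w'$. For the hat version, the long exact sequence of multiplication by $\up$ gives
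\begin{equation}\label{eq:hat}
\HFRh(Y,\tau,w,\s)\cong\ker\up_w\oplus\operatorname{coker}\up_w,
\end{equation}
where $\up_w$ acts on $\HFR^-(Y,\tau,\s)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Free involutions}
If $\tau$ is free and $g$ is even, there are no invariant divisors of degree $g+1$, and the groups vanish. This is the case for the antipodal map of $S^3$.

For a non-zero example, let $\Sigma=\R^2/\Z^2$ and $\tau(x,y)=(x+\frac12,-y)$. Take $z=(\frac14,0)$. Let $\alpha_1$ and $\alpha_2$ be close to the circles $x=0$ and $x=\frac12$, with $\alpha_1$ meeting $\tau\alpha_2$ twice. This describes a free involution of $S^1\times S^2$, for which $W_0=0$.

There are two generators $\x^\pm$, both in the torsion $\mathrm{Spin}^c$ structure $\s_0$. There are two non-negative domains of real index one starting at $\x^+$. Each consists of a bigon and its mirror image, and has count one. A horizontal path $\lambda$ from $z$ to $\tau z$ gives odd weight to exactly one of them. Thus $\partial\x^+=0$ and $A_\lambda\x^+=\x^-$, which implies $\partial\x^-=0$. Since $A_\lambda^2=U$, the module $\HFR^-(S^1\times S^2,\tau,\s_0)$ is free of rank one over the polynomial ring $\A(S^1\times S^2,\tau)$.

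\subsection{Split links}
We write $\Sigma_2(L)$ for the double branched cover of a link $L\subset S^3$.

\begin{proposition}\label{prop:split}
Let $K$ be a knot, and let $r$ be the number of summands $\F[\up]/(\up)$ in $\HFR^-(\Sigma_2(K),\tau,w)$. For $Y=\Sigma_2(K\sqcup O)$ we have
\[
\dim\HFRh(Y,\tau,w_K)-\dim\HFRh(Y,\tau,w_O)=2r.
\]
\end{proposition}

\begin{proof}
Let $\cH$ be a pointed diagram for $\Sigma_2(K)$, and let $\mathsf C$ be its complex, summed over all $\s$. Take the connected sum, at the basepoints, of $\cH$ and the genus one diagram for the two-component unlink from \cite[Section 6]{GM}. The latter has two generators and zero differential. We obtain a diagram for $(Y,\tau,w_K)$. Real strips that avoid the basepoint are products, so
\[
\HFRh(Y,\tau,w_K)\cong H_*(\mathsf C/\up)\otimes\F^2.
\]

Next, attach a tube to $\cH^w$ at $z$ and $\tau z$, and extend $\tau$ by reflection in its middle circle. Put the basepoint on that circle. In the quotient, this replaces a ball disjoint from $K$ by a ball containing an unknotted branch circle. So we have a diagram for $(Y,\tau,w_O)$. It is weakly admissible, since its periodic domains have $l=-k$. The strips that avoid the basepoint are those of $\cH^w$ with $n_z=0$. Proposition~\ref{prop:compare} gives
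\[
\HFRh(Y,\tau,w_O)\cong H_*(\mathsf C/\up^2).
\]
A free summand of $H_*(\mathsf C)$ contributes $2$ to both dimensions. A summand $\F[\up]/(\up^a)$ contributes $4$ to the first, and $2\min(a,2)$ to the second.
\end{proof}

To find knots with $r>0$, we use a symmetric form of the winding region for large surgeries \cite{OSknot,Ras}.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
\emph{The diagram.} Let $\tau(x,y)=(y,x)$ on $\R^2/\Z^2$. Bend the horizontal circle near the origin so that it crosses the diagonal at three consecutive points $a,b,c$. Call the result $\alpha_1$, and arrange that it meets $\beta_1=\tau\alpha_1$ only at these points. Orient the torus so that the two bigons $B_1$ and $B_2$ go from $a$ to $b$ and from $c$ to $b$. Remove a small invariant disk from each bigon. This is the standard genus one diagram of a trefoil, and $\tau$ is a strong inversion.

Join the two boundary circles by a tube $(\R/2\pi\Z)\times[\frac12,N+\frac12]$ with $\tau(\theta,h)=(-\theta,h)$, whose lower end is in $B_1$. Let $\alpha_2$ consist of a spiral $\theta=\pm\pi h$ and a fixed arc in the punctured torus disjoint from $\alpha_1$. The sign will be chosen below. Let $\beta_2=\tau\alpha_2$.

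The core $\mu$ of the tube is a meridian of the trefoil, and meets $\beta_2$ once. So the diagram represents an integral surgery $Y_N$ on the trefoil. The group $H_1(Y_N)$ is generated by $\mu$. The intersection matrix shows that, for large $N$, its order $n$ differs from $N$ by a constant. Both the trefoil exterior and the surgery solid torus have balls as quotients, so $Y_N/\tau=S^3$. We take $n$ odd. Then $Y_N=\Sigma_2(K)$ for a knot $K$ of determinant $n$.

\emph{Three generators.} In the tube, $\alpha_2$ and $\beta_2$ meet at the points $x_j=(\pi j,j)$. These all lie on $C$ and have the same sign $\sigma$. The two arcs from $x_j$ to $x_{j+1}$ form a circle $Z_j$ isotopic to $\mu$. Let $w_j$ be a point of $C$ in the region between $Z_{j-1}$ and $Z_j$.

Let $D_1$ be the union of the punctured $B_1$ and the part of the tube below $Z_j$. Let $D_2$ be the union of the punctured $B_2$ and the part above $Z_{j-1}$. Choose the sign of the spiral so that $D_1$ goes from $ax_{j+1}$ to $bx_j$. Then $D_2$ goes from $cx_{j-1}$ to $bx_j$. Each $D_i$ is an annulus with three convex corners and one reflex corner, so $\ind(D_i)=1$. By \eqref{eq:index}, also $\ind_R(D_i)=1$. Both domains cover $w_j$ once. Hence, for the basepoint $w_j$, the generators
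\[
ax_{j+1},\qquad bx_j,\qquad cx_{j-1}
\]
all have the same relative grading.

Replacing $x_i$ by $x_{i+1}$ in a generator changes its $\mathrm{Spin}^c$ structure by the Poincar\'e dual of $\mu$, suitably oriented. The number of generators that contain none of the $x_i$ is independent of $N$. So for large $N$ we can choose $j$ such that no other generator is in the same $\mathrm{Spin}^c$ structure as these three. By the grading, their differential has the form $\up\Phi$, where $\Phi$ is a $3\times3$ matrix over $\F$ with $\Phi^2=0$. If $\Phi\ne0$, the homology is $\F[\up]\oplus\F[\up]/(\up)$, and $r>0$.

\emph{The differential.} Suppose that $\Phi=0$. Since $b_1(Y_N)=0$, each ordered pair of the three generators is joined by a single real domain of real index one. All these domains then have count zero. The counts do not depend on the basepoint, so for every $w_i$, with $2\le i\le N-1$, the three generators span a three-dimensional summand of $\HFRh$.

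Moving the basepoint from $w_i$ to $w_{i+1}$ changes their $\mathrm{Spin}^c$ structure by the Poincar\'e dual of $\mu$, again suitably oriented \cite[Lemma 2.19]{OS}. By Theorem~\ref{thm:change}, the hat group in each $\mathrm{Spin}^c$ structure is independent of the basepoint. Thus
\[
\dim\HFRh(Y_N,\tau,w_j)\ge3\min(N-2,n).
\]
On the other hand, Hendricks' spectral sequence \cite[Theorem 1.2]{Hen} gives $\dim\HFRh\le\dim\widehat{\mathit{HF}}$. Moreover, $\pm n$ surgery on a trefoil has $\dim\widehat{\mathit{HF}}\le n+2$, by the large surgery formula \cite{OSknot}. This is a contradiction for large $N$.

We have found knots of infinitely many determinants with $r>0$. Proposition~\ref{prop:split} gives the inequality in the theorem, and \eqref{eq:hat} gives the statement about $\HFR^-$.
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

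\bibitem[BGX]{BGX} F.~Binns, G.~Guth and Y.~Xiao, \emph{Real sutured Heegaard Floer homology}, arXiv:2607.11082.

\bibitem[Bon]{Bon} C.~M.~Bonciocat, \emph{Real Heegaard Floer homology with integral coefficients}, arXiv:2608.15027.

\bibitem[GM1]{GM} G.~Guth and C.~Manolescu, \emph{Real Heegaard Floer homology}, arXiv:2504.09034.

\bibitem[GM2]{GM2} G.~Guth and C.~Manolescu, \emph{Naturality in real Heegaard Floer theory}, arXiv:2608.00256.

\bibitem[Hen]{Hen} K.~Hendricks, \emph{A note on real Heegaard Floer homology and localization}, arXiv:2508.03897.

\bibitem[KPT]{KPT} S.~Kang, J.~Park and M.~Taniguchi, \emph{$\widetilde H$-cobordisms, infinite cyclic covers, and real Seiberg--Witten theory}, arXiv:2609.18043.

\bibitem[Li]{Li} J.~Li, \emph{Monopole Floer homology and real structures}, arXiv:2211.10768.

\bibitem[Lip]{Lip} R.~Lipshitz, \emph{A cylindrical reformulation of Heegaard Floer homology}, Geom. Topol. \textbf{10} (2006).

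\bibitem[LO]{LO} R.~Lipshitz and P.~Ozsv\'ath, \emph{Real bordered Floer homology}, arXiv:2604.20565.

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Miy]{Miy} J.~Miyazawa, \emph{A gauge theoretic invariant of embedded surfaces in $4$-manifolds and exotic $P^2$-knots}, arXiv:2312.02041.

\bibitem[Oh]{Oh} Y.-G.~Oh, \emph{Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I}, Comm. Pure Appl. Math. \textbf{46} (1993); addendum, \textbf{48} (1995).

\bibitem[OS1]{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and topological invariants for closed three-manifolds}, Ann. of Math. \textbf{159} (2004).

\bibitem[OS2]{OSknot} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. \textbf{186} (2004).

\bibitem[OS3]{OSlink} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Holomorphic disks, link invariants and the multi-variable Alexander polynomial}, Algebr. Geom. Topol. \textbf{8} (2008).

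\bibitem[Per]{Per} T.~Perutz, \emph{Hamiltonian handleslides for Heegaard Floer homology}, Proceedings of the G\"okova Geometry-Topology Conference 2007.

\bibitem[Ras]{Ras} J.~Rasmussen, \emph{Floer homology and knot complements}, Ph.D. thesis, Harvard University, 2003.

\bibitem[Rub]{Rub} J.~H.~Rubinstein, \emph{One-sided Heegaard splittings of $3$-manifolds}, Pacific J. Math. \textbf{76} (1978).

\bibitem[Sri]{Sri} E.~Srivastava, \emph{Absolute $\Z/2$ gradings in real Heegaard Floer homology}, arXiv:2602.21385.

\bibitem[Wel]{Wel} J.-Y.~Welschinger, \emph{Invariants of real symplectic $4$-manifolds and lower bounds in real enumerative geometry}, Invent. Math. \textbf{162} (2005).

\bibitem[Xi1]{Xia} Y.~Xiao, \emph{Real link Floer homology}, arXiv:2604.21240.

\bibitem[Xi2]{Xia2} Y.~Xiao, \emph{More versions of real link Floer homology}, with an appendix joint with Z.~Li, arXiv:2609.24354.

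\bibitem[Zem]{Zem} I.~Zemke, \emph{Graph cobordisms and Heegaard Floer homology}, arXiv:1512.01184.

\end{thebibliography}
\end{document}
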